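\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ent}{\operatorname{Ent}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The minimal critical covered volume in high dimensional continuum percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical covered volume of a Boolean model in $\R^d$ is the fraction of space that it occupies at the percolation threshold. It is of order $2^{-d}$ for constant radii, and Gou\'er\'e and Marchand showed that two radii can do exponentially better. We determine the optimum up to absolute constants: the infimum of the critical covered volume over all distributions of the radii is of order $d^{3/2}3^{-d}$.
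\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $d\ge2$, and let $\nu$ be a non-zero finite measure on $(0,+\infty)$ with $\int r^d\nu(dr)<\infty$. The Boolean model $\Sigma(\lambda\nu)$ is the union of the open Euclidean balls $B(x,r)$, where $(x,r)$ runs over a Poisson point process on $\R^d\times(0,+\infty)$ with intensity $dx\,\lambda\nu(dr)$. It percolates if it has an unbounded connected component with positive probability. Let $\lambda^c_d(\nu)$ be the infimum of the $\lambda$ for which this happens; see \cite{MR} for background. With $v_d$ the volume of the unit ball, the normalized critical intensity and the critical covered volume are
$$
\widetilde\lambda^c_d(\nu)=\lambda^c_d(\nu)\int v_d(2r)^d\,\nu(dr),
\qquad
c^c_d(\nu)=1-\exp\big(-2^{-d}\,\widetilde\lambda^c_d(\nu)\big).
$$
The second quantity is the probability that the critical model covers a given point. Neither changes when all the radii are multiplied by a constant. We study
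$$
c_d^*=\inf_\nu c^c_d(\nu),
$$
the smallest fraction of space with which Poisson balls can percolate.

\subsection*{The critical covered volume as a function of $\nu$.}
Meester, Roy and Sarkar \cite{MRS} proved that $c^c_d(\nu)$ does depend on $\nu$. Gou\'er\'e \cite[Theorem 2.1]{G} proved that $c_d^*>0$ in every dimension. Simulations in dimensions $2$ and $3$ suggested that Dirac masses are optimal. For these, Penrose \cite{P} obtained $\widetilde\lambda^c_d(\delta_1)\to1$, that is $c^c_d(\delta_1)\sim2^{-d}$.

Gou\'er\'e and Marchand \cite{GM1} disproved this optimality in high dimension. Write $\mu_d(dr)=r^{-d}\mu(dr)$. For $\mu=\delta_1+\delta_\rho$ and $1<\rho<2$, they showed that
$$
\lim_{d\to\infty}\frac1d\ln\widetilde\lambda^c_d(\mu_d)=\ln\kappa^c_\rho,\qquad \kappa^c_\rho=\frac{2\sqrt\rho}{1+\rho}<1 .
$$
In \cite{GM2} they computed the limit for all $\rho>1$ through a variational formula, and deduced that $\widetilde\lambda^c_d(\mu_d)$ is exponentially small for every non-degenerate $\mu$. Their formula gives for instance $\kappa^c_4\le2/\sqrt5$, but it never goes below $0.7$.\footnote{It implies $\kappa_\rho^c\ge\inf_{k\ge1}\max\{(4\rho/(1+\rho)^2)^{1/(k+1)},\rho/(\rho+k)\}$. Distinguish $\rho\le 3k$ from $\rho>3k$.} Gou\'er\'e and Lab\'ey \cite{GL} sharpened the result of \cite{GM1} to $\lambda_d^c(\mu_d)v_d2^d\sim(\kappa_\rho^c)^d$ and extended it to convex grains. To our knowledge, the exponential rate of $c_d^*$ was not known.

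\subsection*{The critical covered volume in high dimension: the case of arbitrary radii.}

\begin{theorem}\label{t:main}
There are absolute constants $c,K>0$ such that, for every $d\ge2$,
$$
c\,d^{3/2}\,3^{-d}\le c_d^*\le K\,d^{3/2}\,3^{-d}.
$$
In particular, $\inf_\nu\widetilde\lambda^c_d(\nu)$ is of order $d^{3/2}(2/3)^d$.
\end{theorem}

In the lower bound, $\nu$ may depend on $d$ in any way, and its support may be unbounded or accumulate at $0$. The optimal exponential rate is already reached, in the setting of \cite{GM1,GM2}, by one fixed measure.

\begin{theorem}\label{t:fixed}
Let $\mu=\delta_1+e^{-1/r}1_{(0,1)}(r)\,dr$. Then $\displaystyle\lim_{d\to\infty}\frac1d\ln\widetilde\lambda^c_d(\mu_d)=\ln\frac23$.
\end{theorem}

Here is the intuition. We measure the separation of two balls of radii $a,b$, whose centers are at distance $L$, by their inversive distance $(L^2-a^2-b^2)/(2ab)$. It is less than $1$ exactly when they overlap. Suppose that every scale of radii covers a fraction $q^{-d/2}$ of space. Given two balls at inversive distance $\beta$, the number of random balls within inversive distance $\alpha$ of both is roughly
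$$
\left[\frac1q\Big(1+\frac{2\alpha^2}{\beta-1}\Big)\right]^{d/2},
$$
whatever the radii. So if pairs at distance $\alpha$ are typically connected, then so are pairs at distance $1+2\alpha^2/(q-1)$. Iterated from $\alpha=1$, this map escapes to infinity if and only if $q<9$. This explains $3^{-d}$. At $q=9$, a covered fraction of order $d\,3^{-d}$ per unit of $\ln r$ gains $1/d$ at each iteration. It then takes about $\sqrt d$ iterations, hence $\sqrt d$ scales, to pass the fixed point $\alpha=2$. This explains $d^{3/2}$. Most of the work is to show that no other strategy does better.

We close with some remarks.
\begin{itemize}
\item We cut paths at their records and then recursively at their largest ball. This kind of decomposition is due to Gracar, L\"uchtrath and M\"orters \cite{GLM}. The final comparison with a planar percolation follows \cite{P,GM1}.
\item Section \ref{s:entropy} uses entropy at a given scale, in the spirit of Hochman \cite{H}, and a four-term difference which is the temporal distance used by Dolgopyat \cite{D}. No result of these two papers is needed.
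\item We do not prove that $3^dd^{-3/2}c_d^*$ converges. Our constants are not explicit, and we do not decide whether constant radii are optimal when $d=2$ or $3$.
\end{itemize}

\section{Proofs}

\subsection{Notations}

The letters $c$ and $K$ denote positive absolute constants that may change from line to line. The dimension is larger than an absolute constant. If $\mu$ and $\mu_d$ are finite, we write $|\mu|$ for the mass of $\mu$, and $\Sigma_\mu$ for the Boolean model with intensity
$$
\Lambda_\mu(dx,dr)=\frac{dx\,\mu(dr)}{v_d\,r^d}.
$$
It covers a fraction $1-e^{-|\mu|}$ of space. Every $\Sigma(\lambda\nu)$ has this form, with $\mu=\lambda v_dr^d\nu$. A \emph{chain} is a sequence of balls in which consecutive balls intersect.

Let $A,B,C$ be balls with centers $x_A,x_B,x_C$ and radii $a,b,t$. Set
$$
\alpha(A,B)=\frac{\|x_A-x_B\|^2-a^2-b^2}{2ab},\qquad
\beta=\alpha(A,B),\quad\alpha_1=\alpha(A,C),\quad\alpha_2=\alpha(B,C),
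$$
and assume $\beta>1$. Let $L,L_1,L_2$ be the distances from $x_A$ to $x_B$, from $x_A$ to $x_C$ and from $x_B$ to $x_C$. The \emph{axis} is the line through $x_A$ and $x_B$. Let $tH$ be the distance from $x_C$ to the axis. Finally, set
$$
u_1=\frac ta,\qquad u_2=\frac tb,\qquad k=\frac1{u_1+u_2},\qquad Q=u_1^2+u_2^2+2\beta u_1u_2,
$$
$$
\lambda_1=\frac{\alpha_1+\beta\alpha_2}{\beta^2-1},\qquad
\lambda_2=\frac{\alpha_2+\beta\alpha_1}{\beta^2-1},\qquad
\rho^2=1+\lambda_1\alpha_1+\lambda_2\alpha_2 .
$$
Note that $k^{-2}\le Q\le\beta k^{-2}$.

\begin{lemma}\label{l:id}
We have
\begin{align}
H^2&=\rho^2-(\beta^2-1)(1-\lambda_1u_1-\lambda_2u_2)^2/Q,\label{e:H}\\
H^2&\le1+2(\alpha_1+\alpha_2)k-2(\beta-1)k^2.\label{e:CS}
\end{align}
For fixed $A,B,t$, the image of $dx_C/(v_dt^d)$ under $x_C\mapsto(\alpha_1,\alpha_2)$ has density $\omega_dH^{d-3}Q^{-1/2}$ on the set where the right-hand side of \eqref{e:H} is positive. Here $\omega_d=(d-1)v_{d-1}/v_d$ is of order $d^{3/2}$.
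\end{lemma}

\begin{proof}
By scaling, take $t=1$. Let $p_1$ and $p_2$, with $p_1+p_2=L$, be the signed distances from the projection of $x_C$ on the axis to $x_A$ and $x_B$. Then $L^2=a^2b^2Q$ and
$$
p_1^2+H^2=a^2+1+2\alpha_1a,\qquad p_2^2+H^2=b^2+1+2\alpha_2b .
$$
Hence $Lp_1=a^2+\beta ab+\alpha_1a-\alpha_2b$. Substituting in the first equation gives
$$
QH^2=Q-(\beta^2-1)\big(1-2\lambda_1u_1-2\lambda_2u_2\big)-(\alpha_1u_2-\alpha_2u_1)^2 .
$$
The last square equals $(\beta^2-1)(\lambda_1u_1+\lambda_2u_2)^2-(\rho^2-1)Q$, which proves \eqref{e:H}. Inequality \eqref{e:CS} is a rewriting of $L^2\le(a+b)(p_1^2/a+p_2^2/b)$. In cylindrical coordinates, $dx_C/v_d$ becomes $\omega_dH^{d-2}dH\,dp_1$, and $d\alpha_1d\alpha_2=(HL/ab)\,dH\,dp_1$.
\end{proof}

\subsection{Subcritical phase}

\subsubsection{Result}

\begin{prop}\label{p:sub}
There is $c_0>0$ such that, for $d$ large, $\Sigma_\mu$ does not percolate whenever $|\mu|\le c_0d^{3/2}3^{-d}$.
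\end{prop}

We shall bound the probability that two balls are joined through smaller balls by a supersolution of a quadratic integral inequality. Section \ref{s:geo} gives its exponential order. Section \ref{s:entropy} builds the correction that accounts for the factor $d^{3/2}$.

\subsubsection{An inequality for three balls}\label{s:geo}

Call $(A,B,C)$ \emph{admissible} if $\beta\ge2$ and $t\le\min(a,b)$. Set
$$
G(\alpha)=\max\Big(1,\frac{2\alpha+5}9\Big),\qquad R=\frac{H\,G(\beta)}{3\,G(\alpha_1)G(\alpha_2)} .
$$
With $e=\beta-2$ and $e_i=\alpha_i-2$, inequality \eqref{e:CS} reads $H^2\le9+2\Gamma$, so that
\begin{equation}\label{e:Gamma}
\ln(H/3)\le\Gamma/9,\qquad\text{where}\quad\Gamma=-(k-2)^2+k(e_1+e_2)-k^2e .
\end{equation}

\begin{lemma}\label{l:R}
For admissible triples, $R\le1$. Any sequence of admissible triples with $R\to1$ has a subsequence along which either
\begin{enumerate}
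\item[(i)] $(\alpha_1,\alpha_2,\beta,k)\to(2,2,2,2)$, or
\item[(ii)] $\beta\to13/2$ and $\limsup\alpha_i\le2$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $\alpha_1,\alpha_2\ge2$.

\emph{Case $\beta\ge1+\alpha_1+\alpha_2$.} Then $\lambda_1+\lambda_2\le1$, so the right-hand side of \eqref{e:H} is non-decreasing in $u_1,u_2\in(0,1]$. Thus $R$ is at most its value $R_*$ for three unit balls with the same inversive distances. For unit balls,
$$
R_*=\frac{3H(L^2+3)}{(L_1^2+3)(L_2^2+3)},\qquad
(L_1^2+3)(L_2^2+3)=(H^2+3)L^2+(H^2+3-p_1p_2)^2 .
$$
Completing squares gives
$$
(L_1^2+3)(L_2^2+3)-3H(L^2+3)=(H-\tfrac32)^2(L^2+3)+(H^2+\tfrac32-p_1p_2)^2+\tfrac34(p_1-p_2)^2 .
$$
So $R_*\le1$, with equality only at $(\alpha_1,\alpha_2,\beta)=(2,2,13/2)$. Moreover $H^2+3\ge2\sqrt3H$ gives $R_*\le\frac{\sqrt3}2(1+3L^{-2})$. Hence $R_*\to1$ forces $\beta$, and thus the $\alpha_i$, to stay bounded. They must then converge to the equality point.

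\emph{Case $2\le\beta\le1+\alpha_1+\alpha_2$.} Here $H\le\rho$. Let $R_*$ be $R$ with $H$ replaced by $\rho$. For fixed $\alpha_1,\alpha_2$, the function $R_*^2$ is convex in $\beta$. Indeed, it is a positive combination of the convex functions
$$
(2\beta+5)^2,\qquad\frac{(2\beta+5)^2}{\beta^2-1}=4+\frac{20\beta+29}{\beta^2-1},\qquad
\frac{\beta(2\beta+5)^2}{\beta^2-1}=4\beta+20+\frac{29\beta+20}{\beta^2-1}.
$$
At $\beta=1+\alpha_1+\alpha_2$ the two definitions of $R_*$ agree. There $R_*\le1-c$ by the first case, since the equality point is not on this plane. At $\beta=2$, with $S=e_1+e_2$ and $S'=S^2+2e_1e_2$,
$$
R_*^2=\frac{27+12S+S'}{27(1+2e_1/9)^2(1+2e_2/9)^2}\le\frac{27+12S+S'}{27+12S+\frac43S'} .
$$
So $R_*\le1$, and $R_*\to1$ forces $(\alpha_1,\alpha_2,\beta)\to(2,2,2)$.

\emph{General $\alpha_1,\alpha_2$.} If $\alpha_2<2$, then $L_2^2<b^2+t^2+4bt\le L^2$, so the angle at $x_A$ in the triangle $x_Ax_Bx_C$ is acute. Open this angle by rotating $x_C$ around $x_A$. This keeps $\alpha_1$ fixed and increases $H$ and $\alpha_2$. We reach $\alpha_2=2$ before the angle is right, because $L_2>L$ for a right angle. Proceed in the same way if $\alpha_1<2$. Thus $R$ is at most $R_*$ evaluated at $(\max(\alpha_1,2),\max(\alpha_2,2),\beta)$.

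It remains to consider a sequence with $R\to1$, $\beta\to2$ and $\limsup e_i\le0$. Then $H\to3$, so $\liminf\Gamma\ge0$. As $k\ge1/2$, this gives (i).
\end{proof}

We now perturb $G$ to remove case (ii). Let $O_\eta$ be the set of admissible triples for which $|e|,|e_1|,|e_2|,|k-2|$ are all at most $\eta$. Let $\psi$ be the continuous function equal to $0$ on $(-\infty,2]$, to $\alpha-2$ on $[2,3]$, to $4-\alpha$ on $[3,5]$, and to $-1$ on $[5,+\infty)$. For $0<\epsilon_1\le1/10$, set
$$
\Psi=\ln G+\epsilon_1\psi,\qquad R_\Psi=\tfrac13H\,e^{\Psi(\beta)-\Psi(\alpha_1)-\Psi(\alpha_2)} .
$$
The function $\Psi$ is $\frac13$-Lipschitz and vanishes on $(-\infty,2]$.

\begin{lemma}\label{l:Psi}
One can fix $\epsilon_1$ so that, for every $\eta>0$, the supremum of $R_\Psi$ over the admissible triples outside $O_\eta$ is less than $1$.
\end{lemma}

\begin{proof}
On $O'=\{\beta\ge5,\ \alpha_1,\alpha_2\le2.1\}$ we have $R_\Psi\le e^{-0.8\epsilon_1}$. Outside $O'\cup O_{1/10}$, Lemma \ref{l:R} gives $R\le\theta_0$ for some $\theta_0<1$. Fix $\epsilon_1$ with $\theta_0e^{3\epsilon_1}<1$.

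On $O_{1/10}\setminus O_\eta$, put $S=e_1^++e_2^+$. If $e\le S$, then $R_\Psi\le R$, which is bounded away from $1$ by Lemma \ref{l:R}. If $e>S$, then $G(\alpha_1)G(\alpha_2)\ge1+2S/9$ gives $\Psi(\beta)-\Psi(\alpha_1)-\Psi(\alpha_2)\le(e-S)/3$. By \eqref{e:Gamma},
$$
9\ln R_\Psi\le\Gamma+3(e-S)\le-(k-2)^2-e_1^--e_2^--e/2 .
$$
One of $|k-2|,e_1^-,e_2^-,e$ exceeds $\eta$, so this is bounded away from $0$.
\end{proof}

\begin{lemma}\label{l:plane}
Let $t=1$, $a,b\ge1$ and $\beta\ge2$. Integrating $x_C$ over a plane containing the axis,
$$
\int G(\alpha_1)^{-2}G(\alpha_2)^{-2}\le K\,G(\beta)^{-2}.
$$
\end{lemma}

\begin{proof}
Let $g=L-a-b>0$. Then $G(\beta)\le\beta-1\le gL/(ab)$. The plane is covered by $\{L_1\ge a+g/2\}$ and $\Omega=\{L_2\ge b+g/2\}$, and by symmetry it suffices to treat $\Omega$. We have $9G(\alpha_1)\ge(L_1^2-a^2)/a$ and $9G(\alpha_2)\ge(L_2^2-b^2)/b$. Therefore
$$
\int G(\alpha_1)^{-2}\le Ka^2,\qquad
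\sup_\Omega G(\alpha_2)^{-2}\le\frac{Kb^2}{g^2(b+g)^2},\qquad
\int_\Omega G(\alpha_2)^{-2}\le\frac{Kb^2}{g^2}.
$$
As $G\ge1$, the integral over $\Omega$ is at most $Ka^2b^2g^{-2}\max(a,b+g)^{-2}\le4Ka^2b^2/(gL)^2$.
\end{proof}

\subsubsection{A potential on pairs of radii}\label{s:entropy}

Only the triples close to case (i) of Lemma \ref{l:R} will matter. For those, $1/t\approx2(1/a+1/b)$. The next proposition says that a measure of small mass cannot be concentrated along the radii generated by this rule. Write
$$
\delta=d^{-1/2},\qquad N=\lceil d^{1/4}\rceil,\qquad\zeta=\ln(k/2).
$$

\begin{prop}\label{p:V}
For every finite measure $m$ on $(0,+\infty)$, there is a symmetric Borel function $V$ on $(0,+\infty)^2$ such that $0\le V\le K(N+\delta|m|)$ and, for all $a,b>0$,
\begin{equation}\label{e:V}
\int_{|\zeta|\le1/2}\exp\Big(-\frac{d\zeta^2}{18}+\frac{V(a,t)+V(t,b)}2\Big)\,m(dt)\le e^{V(a,b)} .
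\end{equation}
\end{prop}

\medskip\noindent{\bf A controlled walk.}
Let $\xi_1,\xi_2,\dots$ be independent fair bits. A \emph{control} is a sequence $\zeta_n\in[-1/2,1/2]$, $n\ge0$, where $\zeta_n$ is a function of $\xi_1,\dots,\xi_n$. Start from deterministic radii $(a_0,b_0)$. Given $(a_n,b_n)$, put
$$
s_n=\ln(1/a_n+1/b_n),\qquad x_n=e^{-s_n}/a_n\in[0,1],\qquad1/t_n=2e^{\zeta_n+s_n}.
$$
Let $(a_{n+1},b_{n+1})$ be $(a_n,t_n)$ if $\xi_{n+1}=0$, and $(t_n,b_n)$ otherwise. Note that $0.19\le s_{n+1}-s_n\le1.5$.

Without control, $x_{n+1}=f_{\xi_{n+1}}(x_n)$, where $f_0(x)=x/(2+x)$ and $f_1(x)=2/(3-x)$. These maps are $\frac12$-Lipschitz and send $[0,1]$ onto $[0,\frac13]$ and $[\frac23,1]$. Reading a word $w$ without control changes $(s,x)$ into $(s+\sigma(w,x),f_w(x))$. By linearity in $(1/a,1/b)$, we can write $e^{\sigma(w,x)}=P_wx+P'_w(1-x)$. Both coefficients equal $1$ for the empty word, and
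$$
(P_{0w},P'_{0w})=(P_w+2P'_w,\,2P'_w),\qquad(P_{1w},P'_{1w})=(2P_w,\,2P_w+P'_w).
$$
By induction, $P_{0w}/P'_{0w}$ and $P'_{1w}/P_{1w}$ lie in $[5/4,2]$. Hence
\begin{equation}\label{e:uni}
\tfrac15\le\partial_x\sigma(0w,x)\le1,\qquad-1\le\partial_x\sigma(1w,x)\le-\tfrac15 .
\end{equation}
Also $f_w'=2^{|w|}e^{-2\sigma(w,\cdot)}$ varies by a factor at most $4$. So the image under $f_w$ of each third of $[0,1]$ takes up at least $1/12$ of $f_w([0,1])$.

The effect of a control is bounded by
\begin{equation}\label{e:control}
|x_{n+1}-f_{\xi_{n+1}}(x_n)|\le\frac{|\zeta_n|}4,\qquad
|s_{n+T}-s_n-\sigma(\xi_{n+1}\cdots\xi_{n+T},x_n)|\le\sum_{j=n}^{n+T-1}|\zeta_j| .
\end{equation}
The first bound follows by differentiating in $\zeta_n$. The second holds because the dynamics is monotone and homogeneous in $(1/a,1/b)$.

\medskip\noindent{\bf Smoothed entropies.}
Let $Z$ have density $\frac12e^{-|z|}$ and be independent of everything else. We write $\Ent$ for differential entropy. Let $S,S',Y$ take finitely many values, and let $\pi_r$ be the density of $S+rZ$. Then
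\begin{gather}
|\Ent(S+rZ\mid Y)-\Ent(S'+rZ\mid Y)|\le E|S-S'|/r,\label{e:a}\\
\|\pi_r(\cdot+z)-\pi_r-z\pi_r'\|_1\le z^2/r^2,\label{e:b}\\
\partial_r\Ent(S+rZ)\le2\|\pi_r'\|_1\le2/r .\label{e:c}
\end{gather}
Indeed, $\ln\pi_r$ is $1/r$-Lipschitz. Together with Gibbs' inequality $\Ent(S'+rZ)\le-E\ln\pi_r(S'+rZ)$, applied conditionally on $Y$, this gives \eqref{e:a}. The measure $r^2\pi_r''$ is the difference of two probability measures, which gives \eqref{e:b}. Finally, taking Fourier transforms shows that $\partial_r\pi_r=2r(\ell_r*\pi_r)''$, where $\ell_r$ is the density of $rZ$. So $\partial_r\Ent(S+rZ)=2r\int(\ell_r*\pi_r')\,\pi_r'/\pi_r$, which gives \eqref{e:c}.

The next lemma says that $s_n$ is spread out down to scale $\delta$, unless the control is large.

\begin{lemma}\label{l:entropy}
For every starting point and every control,
$$
\sum_{n<N}\big[\Ent(s_n+Z)-\Ent(s_n+\delta Z)\big]\le KN+\sum_{n<N}E\,\frac{d\zeta_n^2}{36}.
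$$
\end{lemma}

\begin{proof}
We may set $\zeta_n=0$ for $n\ge N$. Put
$$
\kappa=1+\frac1{N\delta}\sum_{n<N}E|\zeta_n|,\qquad n_0=\lceil\log_2(1/\delta)\rceil .
$$
Let $\pi_{n,r}$ be the density of $s_n+rZ$. For $30\delta\le r\le1$, set
$$
T=\lceil\log_2(r/\delta)\rceil,\qquad\vartheta^4=T\Big(\frac{\kappa\delta}r+\frac{\ln d}N\Big).
$$
We claim that
\begin{equation}\label{e:claim}
\sum_{n_0\le n<N}r\|\pi_{n,r}'\|_1\le KN\vartheta .
\end{equation}
This implies the lemma. Indeed, $\int_{30\delta}^1\vartheta\,dr/r\le K\kappa^{1/4}$. By \eqref{e:c}, the terms $n<n_0$ and the scales $r\le30\delta$ contribute at most $KN$. So the left-hand side in the lemma is at most $KN\kappa$, and $K|\zeta|/\delta\le9K^2+d\zeta^2/36$ concludes.

The claim is trivial if $\vartheta\ge1$. Otherwise let $\Delta=\vartheta r$, so that $12\delta\le\Delta<r$.

\emph{Step 1: cells.} For $n\ge n_0$, let $Y_n$ be the interval $f_w([0,1])$, where $w$ is the shortest suffix of $\xi_1\cdots\xi_n$ for which this interval has length at most $\delta$. Let $y_n$ be its left endpoint. Define $\widetilde Y_n$ in the same way with $\Delta$ in place of $\delta$. We identify these intervals with their words. Then $\widetilde Y_n$ is a function of $Y_n$, and its length exceeds $\Delta/12\ge\delta$. Given $\widetilde Y_n=f_w([0,1])$, the interval $Y_n$ lies in $f_w([0,\frac13])$ or in $f_w([\frac23,1])$, with probability $1/2$ each. These two intervals are at distance at least $\Delta/144$.

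Let $W=\xi_{n+1}\cdots\xi_{n+T}$ and $S_n=s_n+\sigma(W,y_n)$. As $2^{-T}\Delta\le\delta$, the interval $Y_{n+T}$ is a function of $(W,\widetilde Y_n)$. By \eqref{e:control},
$$
|x_n-y_n|\le\delta+\sum_{j<n}2^{j-n}|\zeta_j| .
$$
Using \eqref{e:uni} and \eqref{e:control} again, we get
\begin{equation}\label{e:err}
\sum_{n_0\le n<N}E|s_{n+T}-S_n|\le KTN\kappa\delta .
\end{equation}

\emph{Step 2: little information is lost.} Let $h_n=\Ent(s_n+rZ\mid Y_n)$. Since $W$ is independent of $(s_n,Y_n)$, we have $h_n=\Ent(S_n+rZ\mid W,Y_n)$. By \eqref{e:a},
$$
h_{n+T}\ge\Ent(s_{n+T}+rZ\mid W,\widetilde Y_n)\ge\Ent(S_n+rZ\mid W,\widetilde Y_n)-E|s_{n+T}-S_n|/r .
$$
So the conditional mutual information $J_n=I(S_n+rZ;Y_n\mid W,\widetilde Y_n)$ satisfies
$$
J_n\le h_{n+T}-h_n+E|s_{n+T}-S_n|/r .
$$
For $n\le2N$ we have $\ln\delta\le h_n\le K+\ln N$. Telescoping and using \eqref{e:err},
\begin{equation}\label{e:J}
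\sum_{n_0\le n<N}J_n\le KN\vartheta^4 .
\end{equation}

\emph{Step 3: approximate translation invariance.} Fix $n$ and write $Y=Y_n$, $y=y_n$. Let $q_Y$ be the conditional density of $s_n+rZ$ given $Y$. Let $Y'$, with left endpoint $y'$, be a conditionally independent copy of $Y$ given $\widetilde Y_n$. Let $W'$ be a copy of $W$, with $W$, $W'$ and $(Y,Y')$ independent. By Pinsker's inequality and the triangle inequality,
$$
E\big\|q_Y(\cdot-\sigma(W,y))-q_{Y'}(\cdot-\sigma(W,y'))\big\|_1\le2\sqrt{2J_n},
$$
and the same holds with $W'$. Hence $E\|q_Y(\cdot+\Theta)-q_Y\|_1\le4\sqrt{2J_n}$, where
$$
\Theta=\sigma(W,y)-\sigma(W,y')-\sigma(W',y)+\sigma(W',y').
$$
By \eqref{e:uni}, $|\Theta|\le2\Delta$. Given $Y$, with probability at least $1/4$ the words $W,W'$ have different first letters and $|y-y'|\ge\Delta/144$. In that case $|\Theta|\ge c\Delta$, again by \eqref{e:uni}. Now \eqref{e:b} gives
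$$
c\Delta\,E\|q_Y'\|_1\le4\sqrt{2J_n}+4\Delta^2/r^2 .
$$
As $\pi_{n,r}=Eq_Y$, we obtain $r\|\pi'_{n,r}\|_1\le K(\sqrt{J_n}/\vartheta+\vartheta)$. Summing over $n$ and using \eqref{e:J} and the Cauchy--Schwarz inequality proves \eqref{e:claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:V}]
Let $g$ be any bounded positive function such that $\ln g$ is $1/\delta$-Lipschitz. Put $\bar g(s)=Eg(s+Z)$, so that $\ln\bar g$ is $1$-Lipschitz. On each unit interval $I$ we have $\int_Ig/\bar g\le K$ and $\sup_I\pi_{n,1}\le K\int_I\pi_{n,1}$. By Jensen's inequality,
$$
E\ln\frac{g\,\pi_{n,1}}{\bar g\,\pi_{n,\delta}}(s_n+\delta Z)\le\ln\int\frac{g\,\pi_{n,1}}{\bar g}\le K .
$$
The Lipschitz bounds on $\ln g$, $\ln\bar g$ and $\ln\pi_{n,1}$ turn this into
$$
E\ln g(s_n)\le E\ln\bar g(s_n)+K+\Ent(s_n+Z)-\Ent(s_n+\delta Z).
$$
By Lemma \ref{l:entropy}, there is thus an absolute constant $K_0>0$ such that
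\begin{equation}\label{e:block}
E\sum_{n<N}\Big(\ln g(s_n)-\frac{d\zeta_n^2}{36}\Big)\le E\sum_{n<N}\big(K_0+\ln\bar g(s_n)\big).
\end{equation}

We may assume $m\ne0$. Let $V_0=0$, and let $e^{V_{j+1}(a,b)}$ be the maximum of $1$ and of the integral in \eqref{e:V} computed with $V_j$. The sequence $V_j$ is non-decreasing. If it satisfies the required bound, its limit satisfies \eqref{e:V} by monotone convergence. Take
$$
g(s)=e^9\int e^{-|s+\ln(2t)|/\delta}\,m(dt),\qquad\text{so that}\quad\int g=2e^9\delta|m| .
$$
Since $-d\zeta^2/36\le9-|\zeta|/\delta$, we have, with $s=\ln(1/a+1/b)$,
$$
V_{j+1}(a,b)\le\max\Big(0,\ \ln g(s)+\sup_{t:\,|\zeta|\le1/2}\Big[-\frac{d\zeta^2}{36}+\frac{V_j(a,t)+V_j(t,b)}2\Big]\Big).
$$
By induction, $V_j(a_0,b_0)$ is at most the supremum, over controls and stopping times $\tau\le j$, of
$$
E\sum_{n<\tau}\Big(\ln g(s_n)-\frac{d\zeta_n^2}{36}\Big).
$$
Replace $g$ by the larger function $g+e^{-K_0}$. Then replace $\tau$ by the next multiple of $N$, using no control from time $\tau$ on; this lowers the sum by at most $K_0N$. Apply \eqref{e:block} to $g+e^{-K_0}$, conditionally on the past, in each block of $N$ steps. Since $K_0+\ln(\bar g+e^{-K_0})\le e^{K_0}\bar g$, the supremum is at most
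$$
K_0N+e^{K_0}\sup E\sum_{n\ge0}\bar g(s_n)\le K_0N+K\int\bar g .
$$
In the last step we used that $s_{n+1}-s_n\ge0.19$ and that $\ln\bar g$ is $1$-Lipschitz. As $\int\bar g=\int g$, the proof is complete.
\end{proof}

\subsubsection{The supersolution}

Given a symmetric Borel function $U$ on $(0,+\infty)^2$ with $0\le U\le\sqrt d$, set
$$
F(A,B)=\exp\Big(-d\,\Psi\big(\alpha(A,B)-U(a,b)/d\big)\Big).
$$
Call $A$ and $B$ \emph{close} if $\alpha(A,B)\le2+U(a,b)/d$. In that case $F(A,B)=1$.

\begin{lemma}\label{l:super}
If $c_0$ is small, $d$ is large and $|\mu|\le c_0d^{3/2}3^{-d}$, then $U$ can be chosen so that, whenever $A$ and $B$ are not close,
$$
\int_{t\le\min(a,b)}F(A,C)F(C,B)\,\Lambda_\mu(dC)\le F(A,B).
$$
\end{lemma}

\begin{proof}
Fix $0<\eta\le\epsilon_1$ such that $\Psi(2+z)\ge(2/9+\epsilon_1/2)z$ on $[0,\eta]$. Let $\theta<1$ be the supremum in Lemma \ref{l:Psi}. We divide the integral by $F(A,B)$ and split it in two parts.

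\emph{Outside $O_\eta$.} Dropping the three shifts by $U/d$ costs a factor at most $e^{\sqrt d}$. Fix $t$, rescale to $t=1$, and use cylindrical coordinates. The integral in $x_C$ is at most
$$
e^{\sqrt d}\,\omega_d\iint(3R_\Psi)^{d-2}e^{2(\Psi(\beta)-\Psi(\alpha_1)-\Psi(\alpha_2))}\,dH\,dp_1\le Ke^{\sqrt d}d^{3/2}3^d\theta^{d-2},
$$
by Lemma \ref{l:plane}. After integration against $\mu(dt)$, this is at most $1/2$ for large $d$.

\emph{Inside $O_\eta$.} Write $U_0=U(a,b)$, $U_1=U(a,t)$, $U_2=U(t,b)$, and set $e'=e-U_0/d>0$ and $e_i'=e_i-U_i/d$. By Lemma \ref{l:id} and \eqref{e:Gamma}, the density of $(\alpha_1,\alpha_2)$ is at most $Kd^{3/2}3^de^{d\Gamma/9}$. Moreover
$$
\frac{d\,\Gamma}9\le-\frac{d(k-2)^2}9+|k-2|\sqrt d+\frac29(U_1+U_2-2U_0)+\frac d9\big(ke_1'+ke_2'-k^2e'\big).
$$
The first two terms add up to at most $K-d\zeta^2/18$. By the choice of $\eta$, and as $k^2\ge3$,
$$
ke_i'/9-\Psi(2+e_i')\le-\epsilon_1|e_i'|/4,\qquad\Psi(2+e')-k^2e'/9\le0 .
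$$
Integrating in $e_1'$ and $e_2'$ thus gives a factor $Kd^{-2}$. So this part is at most
$$
K_13^dd^{-1/2}\int_{|\zeta|\le1/2}\exp\Big(-\frac{d\zeta^2}{18}+\frac29(U_1+U_2-2U_0)\Big)\mu(dt),
$$
where $K_1$ depends neither on $\mu$ nor on $U$.

Apply Proposition \ref{p:V} to $m=2K_13^dd^{-1/2}\mu$, and take $U=9V/4$. The last expression is then at most $1/2$. Finally $U\le K(N+c_0\sqrt d)\le\sqrt d$ if $c_0$ is small and $d$ is large.
\end{proof}

\subsubsection{From the supersolution to the absence of percolation}

\begin{proof}[Proof of Proposition \ref{p:sub}]
We define \emph{witnesses} recursively. A close pair has one witness, which is empty. For any other pair $(A,B)$, a witness consists of a ball $C$ with $t\le\min(a,b)$, a witness for $(A,C)$ and a witness for $(C,B)$. Witnesses with a given tree shape are measured by a product of copies of $\Lambda_\mu$. By Lemma \ref{l:super} and induction on the depth, the total mass of the witnesses for $(A,B)$ is at most $F(A,B)$. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, this bounds the expected number of witnesses made of distinct balls of the process.

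Suppose that $A$ and $B$ are joined by a finite chain whose intermediate balls are distinct and have radii at most $\min(a,b)$. Then some of these balls form a witness for $(A,B)$. Indeed, cut the chain at a largest intermediate ball, and repeat until all pairs are close. This terminates because intersecting balls are close.

Almost surely, each bounded set meets finitely many balls of the process. So if $\Sigma_\mu$ percolates, then with positive probability there is an infinite chain of distinct balls whose first ball meets $B(0,1)$. Such a chain leaves every bounded set. We distinguish two cases.

\emph{The radii in the chain are bounded by an integer $a$.} Let $A=B(0,a)$ and $M\ge a$. The chain meets one of the $2d$ open half-spaces bounding $[-M,M]^d$. This half-space is an increasing union of balls $B$ tangent to the cube at the center of a face, and these balls satisfy $\alpha(A,B)\ge M/a$. So $(A,B)$ has a witness for all large $B$ in this family. By Fatou's lemma, this case has probability at most
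$$
2d\,\sup\{F(A,B):\alpha(A,B)\ge M/a\},
$$
which tends to $0$ as $M\to\infty$.

\emph{The radii in the chain are unbounded.} Let $B_0=B(0,1)$. Let $B_{i+1}$ be the first ball after $B_i$ in the chain whose radius is at least that of $B_i$. The pairs $(B_i,B_{i+1})$ have disjoint witnesses, which contain none of the $B_j$. By the Mecke formula, this case has probability at most $\chi^n$ for every $n$, where
$$
\chi=\sup_A\int_{b\ge a}F(A,B)\,\Lambda_\mu(dB).
$$
If $b\ge a$ and $\ell=L/b$, then $G(\beta)\ge G_0(\ell):=\max(1,(\ell^2+3)/9)$, and $\ell/G_0(\ell)\le\sqrt6$. Therefore
$$
\chi\le|\mu|\,e^{d/10+\sqrt d}\int_0^\infty d\,\ell^{d-1}G_0(\ell)^{-d}\,d\ell\le Kd^{5/2}e^{\sqrt d}\big(e^{1/10}\sqrt6/3\big)^d .
$$
Since $e^{1/10}\sqrt6<3$, we have $\chi<1$ for large $d$. Both cases thus have probability zero.
\end{proof}

\subsection{Supercritical phase}

\subsubsection{Result}

For $K_2\ge1$ and $\epsilon>0$, set
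$$
\mu^{K_2,\epsilon}(dr)=3^{-d}\,d\,e^{K_2\epsilon d}\;1_{[e^{-K_2/\sqrt\epsilon},\,1]}(r)\,\frac{dr}r .
$$

\begin{prop}\label{p:super}
There are $K_2,\epsilon_0>0$ such that, for $d$ large and $1/d\le\epsilon\le\epsilon_0$, the model $\Sigma_\mu$ with $\mu=3^{-d}\delta_1+\mu^{K_2,\epsilon}$ percolates.
\end{prop}

In this subsection $\epsilon_0$ is a small absolute constant and $1/d\le\epsilon\le\epsilon_0$. Define
$$
\gamma_0=1,\qquad\gamma_{n+1}=1+\gamma_n^2/4+\epsilon=\gamma_n+(\gamma_n-2)^2/4+\epsilon .
$$
Let $n_*$ be the first index with $\gamma_{n_*}\ge4$. Cutting the values of $|\gamma_n-2|/\sqrt\epsilon$ into dyadic ranges shows that $n_*\le K/\sqrt\epsilon$. A pair of balls has \emph{level} $n$ if its inversive distance lies in $[\gamma_n-1/d,\gamma_n)$. Pairs of level $0$ intersect.

\subsubsection{One step of the construction}

Let $(A,B)$ have level $n$, with $1\le n\le n_*$, and write $\gamma=\gamma_{n-1}\in[1,4)$. Let $\mathcal S(A,B)$ be the set of balls $C$ such that $(A,C)$ and $(C,B)$ have level $n-1$ and $|1/k-\gamma/4|\le\sqrt\epsilon$. Let $\Lambda_0=dx\,dr/(v_dr^{d+1})$.

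\begin{lemma}\label{l:search}
We have $\Lambda_0(\mathcal S(A,B))\ge d^{-1}3^de^{-K\epsilon d}$. If $D$ is a ball with $\alpha(A,D)\ge\gamma-1/d$ and $\alpha(B,D)\ge\gamma-1/d$, then the balls $C$ with $\alpha(C,D)<7$ make up at most a fraction $e^{-cd}$ of $\mathcal S(A,B)$, for the measure $\Lambda_0$.
\end{lemma}

\begin{proof}
For $\alpha_1,\alpha_2,k$ in the prescribed ranges, $\beta-1=\gamma^2/4+O(\epsilon)$ and $\lambda_i=4/\gamma+O(\epsilon)$. Hence $\rho^2=9+O(\epsilon)$ and, by \eqref{e:H}, $H^2=9+O(\epsilon)$. Each $\alpha_i$ ranges over an interval of length $1/d$, and $\ln t$ over an interval of length at least $c\sqrt\epsilon\ge cd^{-1/2}$. The first claim follows from Lemma \ref{l:id}, since $\epsilon d\ge1$.

For the second claim we use the classical Lorentzian model of balls. Put the origin on the axis. Equip $\R^d\times\R\times\R$ with the form $x\cdot x'-(yz'+y'z)/2$, which has signature $(d+1,1)$, and set $\widehat C=t^{-1}(x_C,1,\|x_C\|^2-t^2)$. Then $\langle\widehat C,\widehat D\rangle=-\alpha(C,D)$ for all balls $C,D$. As $\beta>1$, the orthogonal complement of $\widehat A$ and $\widehat B$ is Euclidean. The projection $w_C$ of $\widehat C$ on it satisfies
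$$
\widehat C=\lambda_1\widehat A+\lambda_2\widehat B+w_C,\qquad\|w_C\|=\rho .
$$
Put $s=\alpha(A,D)+\alpha(B,D)\ge2\gamma-2/d$. The formula for $\rho$, applied to $D$, gives $\|w_D\|\le Ks$.

The complement contains the $(d-1)$-dimensional space of the vectors $(x,0,0)$ with $x$ orthogonal to the axis. The component of $w_C$ in this space has norm $H$ and, given $(t,\alpha_1,\alpha_2)$, a uniform direction. The remaining component has norm $(\rho^2-H^2)^{1/2}=O(\sqrt\epsilon)$. By concentration on the sphere, $|\langle w_C,w_D\rangle|\le s/20$ outside a fraction $e^{-cd}$ of $\mathcal S(A,B)$. For such $C$,
$$
\alpha(C,D)=\lambda_1\alpha(A,D)+\lambda_2\alpha(B,D)-\langle w_C,w_D\rangle\ge\Big(\frac4\gamma-\frac1{10}\Big)\Big(2\gamma-\frac2d\Big)\ge7 .\qedhere
$$
\end{proof}

\subsubsection{Several steps of the construction}

\begin{lemma}\label{l:join}
There is an absolute constant $K_3$ with the following property. Let $p<1$. If $K_2$ and $d$ are large enough in terms of $p$, then any two given unit balls of level $n_*$ are joined, with probability at least $p$, by a chain of balls of $\Sigma_{\mu^{K_2,\epsilon}}$ centered within distance $K_3$ of their centers.
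\end{lemma}

\begin{proof}
We explore a tree of pairs, level by level, starting from the given pair. We maintain a set of \emph{kept} balls, which initially consists of the two unit balls. To treat a pair $(A,B)$ of level $n\ge1$, set
$$
\mathcal S'=\{C\in\mathcal S(A,B):\ \alpha(C,D)\ge7\text{ for every kept ball }D\ne A,B\}.
$$
Reveal the process in $\mathcal S'$. The step \emph{succeeds} if $\mathcal S'$ contains at least two balls, and if two of them $C,C'$, chosen at random, satisfy $\alpha(C,C')\ge7$. In that case we keep $C$ and $C'$, and create the four pairs $(A,C)$, $(C,B)$, $(A,C')$, $(C',B)$ of level $n-1$.

\emph{Radii and positions.} In $\mathcal S(A,B)$ we have $0.9\le k\le5$. So all radii in the sets $\mathcal S(A,B)$ lie in $[10^{-n_*},1]$, which is inside the support of $\mu^{K_2,\epsilon}$ for large $K_2$. At each generation, $1/a+1/b$ is multiplied by at least $k$. We have $k\ge1.3$ when $\gamma\le3$, which fails for at most three levels. So $\min(a,b)\le K\,1.3^{-j}$ at generation $j$. The center of $C$ is within distance $4\min(a,b)$ of the center of the smaller of $A$ and $B$. Summing over generations gives $K_3$.

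\emph{Independence.} Let $(A',B')$ be a pair treated before $(A,B)$. It contains a kept ball $D\ne A,B$, and $\alpha(\cdot,D)<4$ on $\mathcal S(A',B')$. So $\mathcal S'$ is disjoint from all the regions revealed earlier.

\emph{Success probability.} While level $n$ is being treated, distinct kept balls are at inversive distance at least $\gamma_{n-1}-1/d$. There are at most $4^{n_*+1}\le e^{K\sqrt d}$ of them. By Lemma \ref{l:search}, $\mathcal S'$ therefore carries at least half of the mass of $\mathcal S(A,B)$. Its intensity is at least $\frac12e^{(K_2-K)\epsilon d}$, which is large with $K_2$. By the same lemma with $D=C'$, the two chosen balls violate $\alpha(C,C')\ge7$ with probability at most $2e^{-cd}$. So, for any given $\eta\le1/16$ and for $K_2$ and $d$ large, each step succeeds with conditional probability at least $1-\eta$.

The successes thus dominate independent Bernoulli variables of parameter $1-\eta$ on the $4$-ary tree. A pair is joined if its step succeeds and if either its first two or its last two children are joined. In the independent model, the probability $q_n$ that this recursive condition fails at level $n$ satisfies $q_0=0$ and $q_n\le\eta+4q_{n-1}^2$. Hence $q_n\le2\eta$ for all $n$.
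\end{proof}

\begin{proof}[Proof of Proposition \ref{p:super}]
Fix $p<1$ larger than the critical parameter of site percolation on $\Z^2$. For $z\in\Z^2$, let $T_z=\frac14(z+[0,1)^2)\times\R^{d-2}$. Color $\Z^2$ with an absolute number $J$ of colors, so that the $(K_3+1)$-neighborhoods of slabs $T_z$ of the same color are disjoint. Since $\epsilon d\ge1$, we may increase $K_2$ so that $\Sigma_\mu$ contains, besides its unit balls, $J$ independent copies of the model of Lemma \ref{l:join}. We assign one copy to each color.

Let $A$ be a unit ball centered in $T_{z'}$, and let $z$ be a neighbor of $z'$. Consider the centers in $T_z$ of the unit balls $B$ such that $(A,B)$ has level $n_*$. The squared distance to $x_A$ in the first two coordinates is at most $5/16$, while $10\le2+2\gamma_{n_*}\le13$. So these centers form a set of volume at least $c\,v_{d-2}\,9.5^{d/2}$. The unit balls have intensity $3^{-d}/v_d$. Hence the process contains such a ball $B$ with probability tending to $1$.

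Declare the origin open, and choose a unit ball $A_0$ of the process centered in $T_0$. Then repeatedly pick an untested site $z$ adjacent to an open site $z'$. Look for a unit ball $A_z$ centered in $T_z$ such that $(A_{z'},A_z)$ has level $n_*$. Declare $z$ open if we find one and if it is joined to $A_{z'}$ as in Lemma \ref{l:join}, in the copy assigned to the color of $z$.

Different tests use disjoint parts of the Poisson processes. So each test succeeds with conditional probability at least $p-o(1)$. The set of open sites therefore dominates the cluster of the origin in a supercritical site percolation. It is infinite with positive probability, and then $\Sigma_\mu$ has an unbounded component.
\end{proof}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:fixed}}

By Proposition \ref{p:sub}, for $d$ large and for every $\nu$,
\begin{equation}\label{e:lower}
\lambda^c_d(\nu)\int v_dr^d\,\nu(dr)\ge c_0d^{3/2}3^{-d}.
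\end{equation}
This gives the lower bound on $c_d^*$. Proposition \ref{p:super} with $\epsilon=1/d$ provides a percolating model with
$$
|\mu|=3^{-d}\big(1+K_2e^{K_2}d^{3/2}\big),
$$
which gives the upper bound. In the finitely many remaining dimensions we have $0<c_d^*\le1$ by \cite[Theorem 2.1]{G}, so it suffices to adjust the constants. Theorem \ref{t:main} is proved.

Let now $\mu$ be the measure of Theorem \ref{t:fixed}, and fix $0<\epsilon\le\epsilon_0$. The measure of Proposition \ref{p:super} is at most $K_\epsilon\,d\,e^{K_2\epsilon d}\,3^{-d}\mu$, where $K_\epsilon$ does not depend on $d$. Hence
$$
\limsup_{d\to\infty}\frac1d\ln\widetilde\lambda^c_d(\mu_d)\le\ln\frac23+K_2\epsilon .
$$
Let $\epsilon$ tend to $0$. The matching lower bound is \eqref{e:lower}. \qed

\end{document}
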